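# Who Is Wronged with Whom: The Exact Complexity of Designing Fair Protocols for Rational Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A protocol is safe against rational attackers when no coalition can wrong an agent without wronging one of its own members. Brice, Raskin, Sassolas, Scerri and van den Bogaard identified such protocols with *strong secure equilibria*, and decided their existence under perfect information. They left open the case of imperfect information, and the exact complexity for a fixed number of agents. We settle both questions. Under imperfect information, we classify all architectures, which specify who is better informed than whom and who can be wronged together. Existence is decidable exactly when every connected group of potential victims has a least informed member. It is then $d$-EXPTIME-complete, where $d$ is an explicit depth. Under perfect information, three players already make the problem PSPACE-complete. With $n$ players and $k\ge4$ colors, its optimal parameter dependence is $n^{\Theta(nk)}$, assuming the Exponential Time Hypothesis.

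## 1 Introduction

*Fairness* asks that nobody who follows an exchange protocol be cheated. Brice et al. [1] proposed to require this only against rational attackers, who may collude but refuse to be wronged themselves. Safe protocols then correspond to strong secure equilibria (SSEs) of a game on a finite graph, and protocol design becomes the problem of finding an SSE with a prescribed payoff.

They proved this problem PSPACE-complete for parity objectives, and EXPTIME-complete for objectives given by automata. Both lower bounds use unboundedly many players, whereas real protocols have few. For a fixed number of players and unboundedly many colors, they show only that the problem is as hard as solving parity games. Their algorithms also assume that every agent sees everything, so a synthesized protocol may ask an agent to react to a message she never saw. They leave imperfect information as future work.

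### 1.1 Information in games

One partially informed player facing an adversary can be handled in exponential time [2]. Games in which two such players must cooperate are undecidable [3, 4]. Decidability returns when the cooperating players are linearly ordered by their information [3, 4, 5], and for global specifications this is essentially the only decidable case [6].

An SSE has no designated team. As we shall see, the players who must cooperate against an attack are exactly its victims. The frontier of decidability therefore depends on the objectives as well as on the observations.

### 1.2 Approach and contributions

We prove three results on the SSE existence problem.

1. Under perfect information, it is PSPACE-complete for every fixed number $n\ge3$ of players, and NP-complete for two (Theorem 1).
2. In parity games of perfect information, it is solvable in time $n^{O(nk)}|\mathcal G|^{O(1)}$, whereas the fixed-parameter bound of [1] is doubly exponential. Under the Exponential Time Hypothesis (ETH), the exponent is optimal up to a constant factor, jointly in $n$ and $k\ge4$ (Theorem 2).
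3. Under imperfect information, we determine for every architecture whether it is decidable and, if so, the class for which it is complete (Theorem 3). With arbitrary observations, it is EXPTIME-complete for two players and undecidable for three.

### 1.3 Related works

The closest work is [1]; the problem is also treated in Brice's thesis [7]. The deviator game comes from [1, 8].

Chatterjee, Henzinger and Piterman [9] proved NP-completeness for disjunctions of two parity conditions, with two-player secure equilibria as an application. The two-player case of Theorem 1 is essentially theirs, and we include it for completeness. PSPACE-hardness is known for unions of a Rabin and a Streett condition [10] and for Muller conditions [11]. Our reduction follows the pattern of those works. What we add is that three parity conditions suffice, and that they can be embedded in an SSE problem without any extra player.

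Generic algorithms for Emerson–Lei games (see [12]) yield the factor $2^{O(nk\log(nk))}$. Calude et al. [13] obtain the shape of our upper bound for conjunctions of parity conditions, with lower bounds when one parameter is constant. Our algorithm combines their parity algorithm with latest appearance records [14]. Our joint lower bound stacks many copies of the encoding of permutations by Casares et al. [15].

For imperfect information, we use the automata constructions of [5]. Our criterion is an analogue of the information forks of [6], and specifications local to single processes were studied in [16]. Doomsday equilibria [17] are decidable under imperfect information. There, each player must be able to retaliate alone, while an SSE may require a joint defense.

## 2 The challenges of a third agent

Suppose that Alice and Bob are alone. Any attack has one attacker and one victim. Once an intended execution is agreed upon, each of them can prepare a defense separately, and it does not matter how their observations compare.

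Now let Charlie join. If he can wrong Alice and Bob at once, it suffices that one of them stops him. They must share this task without knowing what the other has seen, which is a problem of distributed synthesis.

The same difficulty can arise when Alice and Bob are never wronged together. Let Charlie be a mediator who counts as wronged whenever one of them is, like the trusted third party of [1]. If he sees everything that either of them sees, he can be required to agree with each of them, and thereby ties their strategies together. Theorem 3 shows that this class of instances is undecidable. If instead he sees only what both of them see, the class is 2-EXPTIME-complete.

## 3 General formalisms

### 3.1 Framework

**Definition 1 (Game).** A *game* $\mathcal G$ consists of:

- a set $\Pi=\{1,\dots,n\}$ of players, with $n\ge2$;
- a finite set of vertices $V=\biguplus_i V_i$, with an initial vertex $v_0$;
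- a finite set $\mathsf{Act}$ of actions, and a map $\delta:V\times\mathsf{Act}\to V$;
- for each player $i$, a surjective observation map $\mathsf{obs}_i:V\to O_i$ and an objective $\Omega_i\subseteq V^\omega$.

A *play* is a sequence $\pi=v_0a_0v_1a_1\cdots$ with $v_{t+1}=\delta(v_t,a_t)$. Player $i$ has payoff $1$ (wins) if $v_0v_1\cdots\in\Omega_i$, and payoff $0$ otherwise.

A *strategy* of $i$ is a map $\sigma_i:O_i^+\to\mathsf{Act}$. The play $\pi$ is *compatible* with $\sigma_i$ if $a_t=\sigma_i(\mathsf{obs}_i(v_0\cdots v_t))$ whenever $v_t\in V_i$, where $\mathsf{obs}_i$ is applied letter by letter. Otherwise, $i$ *deviates* in $\pi$. The *outcome* of a profile $\bar\sigma$ is the unique play in which nobody deviates.

The game has *perfect information* if every $\mathsf{obs}_i$ is the identity. We then identify actions with outgoing edges, and recover the model of [1].

In a *parity game*, each $\Omega_i$ is given by a coloring $\kappa_i:V\to\{0,\dots,k-1\}$, and requires the least color seen infinitely often to be even. In an *$\omega$-regular game*, it is given by a deterministic parity automaton with at most $m$ states and $k$ colors.

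**Definition 2 (Strong secure equilibrium [1]).** A change of strategies by a coalition $C\subseteq\Pi$ is *harmful* if it lowers the payoff of some player outside $C$ and of no player in $C$. An *SSE* is a profile that admits no harmful change.

### 3.2 Strong secure equilibria through their victims

An *instance* consists of a game, a payoff vector $\bar x\in\{0,1\}^\Pi$, and a correctness condition $\mathsf{Corr}$ given in the same form as the objectives. A play is *good* if it has payoff $\bar x$ and satisfies $\mathsf{Corr}$. A *solution* is an SSE whose outcome is good. The *victims* of a play are
$$\mathsf{Vic}(\pi)=\{i\mid x_i=1\text{ and }i\text{ loses }\pi\}.$$

The next lemma formalizes the observation of [1] that the attackers' information is irrelevant.

**Lemma 1.** *A profile is a solution if and only if its outcome is good and, in every play that has victims, some victim deviates.*

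*Proof.* Assume that the outcome is good. The outcome of a harmful change by $C$ has victims. They are all outside $C$, so none of them deviates.

Conversely, let $\pi=v_0a_0v_1a_1\cdots$ have victims, none of whom deviates. Let every player outside $\mathsf{Vic}(\pi)$ play $a_t$ at time $t$, whatever they observe. This change produces $\pi$, so it is harmful. ∎

### 3.3 Architectures

**Definition 3 (Architecture).** An *architecture* is a triple $(\Pi,\preceq,\Gamma)$, where $\preceq$ is a preorder and $\Gamma$ an undirected graph on $\Pi$. An instance *has* this architecture if:

- whenever $i\preceq j$, the map $\mathsf{obs}_i$ is a function of $\mathsf{obs}_j$;
- for every play $\pi$, the set $\mathsf{Vic}(\pi)$ is either $\Pi$ or a (possibly empty) clique of $\Gamma$.

When $n=2$, the second condition always holds, and we require $\Gamma$ to have no edge.

For $S\subseteq\Pi$, let $\min S=\{i\in S\mid i\preceq j\text{ for all }j\in S\}$. We call $S$ *connected* if it is nonempty and induces a connected subgraph of $\Gamma$.

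**Definition 4 (Layered architecture, depth).** An architecture is *layered* if $\min S\ne\emptyset$ for every connected $S$. Its *decomposition* is then the following forest. The roots are the connected components of $\Gamma$, and the children of a node $S$ are the connected components of $S\setminus\min S$. The *depth* is the largest number of nodes on a branch.

## 4 Algorithms

### 4.1 Definition of the problem

**Problem (SSE existence).** Given an instance, does it have a solution?

This is the fixed-payoff constrained existence problem of [1]. All our lower bounds hold for parity games with $\bar x=(1,\dots,1)$ and a trivial correctness condition.

For upper bounds, we take the product of an $\omega$-regular game with its $n+1$ automata, keeping the same observations. This gives an equivalent parity game, larger by a factor of at most $m^{n+1}$. The architecture is preserved. Perfect information may be preserved too, since a history determines the states of the automata. Hence it suffices to treat parity games.

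### 4.2 Results

Table 1 gathers the results. The completeness results hold for both parity and $\omega$-regular games.

| Setting | Bounds of [1] for parity games | This paper |
|---|---|---|
| Perfect information, $n=2$ | parity-hard, in PSPACE | NP-complete (cf. [9]) |
| Perfect information, fixed $n\ge3$ | parity-hard, in PSPACE | PSPACE-complete |
| Perfect information, parameters $n,k$ | doubly exponential | $n^{O(nk)}$, tight under ETH for $k\ge4$ |
| Imperfect information, layered of depth $d$ | open | $d$-EXPTIME-complete |
| Imperfect information, not layered | open | undecidable |

*Table 1: Complexity of SSE existence.*

### 4.3 Existence under perfect information

We use three known facts on two-player zero-sum games.

- **(G1)** A player who wins for a Rabin objective, in particular for a disjunction of parity conditions, has a positional winning strategy. Deciding whether she wins is in NP [18].
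- **(G2)** Games whose objective is a Boolean combination of Büchi conditions are solvable in PSPACE [11].
- **(G3)** Parity games with $N$ vertices and $c$ colors are solvable in time $(N+2^c)^{O(1)}$ [13].

#### 4.3.1 A tool: the deviator game

We recall this game from [1, 8]. It starts in $(v_0,\emptyset)$. From $(u,D)$, with $u\in V_i$, *Prover* proposes an edge $uv$. *Challenger* then moves to $(v,D)$, or to $(w,D\cup\{i\})$ for another successor $w$ of $u$.

Together they build a play $\pi$ of $\mathcal G$, and $D$ stabilizes to some set $D_\infty$. Prover wins if both of the following hold:

- if $D_\infty=\emptyset$, then $\pi$ is good;
- $\mathsf{Vic}(\pi)$ is empty or meets $D_\infty$.

Once Prover's strategy is fixed, a history of $\mathcal G$ determines the corresponding history of the deviator game. Her strategies thus amount to profiles. Challenger can build any play, and $D_\infty$ is the set of players who deviate in it. By Lemma 1, Prover wins if and only if there is a solution.

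#### 4.3.2 A tool: the veto game

We also need a reduction in the other direction. The obstacle is that the player who simulates the protagonist of a zero-sum game might join the attackers. We prevent this with a veto that hurts all the defenders at once.

**Lemma 2.** *Let $\mathcal H$ be an arena for two players, Eve and Adam, with parity conditions $P_1,\dots,P_n$ over $k\ge2$ colors. Let $\Pi=I\uplus J$, with $I$ and $J$ nonempty. One can build in polynomial time a parity game of perfect information, with $n$ players and $k$ colors, that has an SSE of payoff $(1,\dots,1)$ if and only if Eve wins $\mathcal H$ for the objective*
$$\bigwedge_{i\in I}P_i\ \Longrightarrow\ \bigwedge_{j\in J}P_j.\tag{1}$$

*Proof.* Give Adam's vertices to a player of $I$, and Eve's to a player $j_0\in J$. On these vertices, each player $i$ receives the colors of $P_i$. Add a sink $\top$ where everybody wins, and a sink $\bot$ where exactly the players of $I$ win.

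The game starts with a chain leading to the initial vertex of $\mathcal H$. This chain has one vertex for each player of $I$, who may continue or move to $\top$. Every edge of $\mathcal H$ is replaced by a chain with one vertex for each player of $J$, who may continue or *veto* by moving to $\bot$. All chain vertices have color $k-1$.

- *If Eve has a winning strategy $\tau$.* Let the players of $I$ move to $\top$, and let $j_0$ follow $\tau$. Let the players of $J$ veto exactly when some edge chosen so far contradicts $\tau$. The outcome ends in $\top$.

  Consider a play with victims. It avoids $\top$, so every player of $I$ deviates. By Lemma 1, we need only treat the case where all victims are in $J$.

  If the play ends in $\bot$, then all of $J$ are victims, and either $j_0$ or the vetoing player has deviated. Otherwise, the play projects to a play of $\mathcal H$ that violates (1), and hence contradicts $\tau$ at some point. After that point, every player of $J$ deviates by failing to veto. In both cases a victim deviates.

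- *If $\bar\sigma$ is an SSE of payoff $(1,\dots,1)$.* By Lemma 1, no play compatible with all the strategies of $J$ ends in $\bot$. So these strategies prescribe no veto along a history compatible with all of them.

  Let Eve copy the choices of $\sigma_{j_0}$. Each resulting play of $\mathcal H$ then lifts to a play in which no player of $J$ deviates. If it violated (1), its set of victims would be a nonempty subset of $J$, contradicting Lemma 1. ∎

We apply this lemma to *circuit arenas*. Given a monotone Boolean circuit, Eve owns the disjunctions and Adam the conjunctions. Edges lead from each gate to its arguments, and from each input back to the output gate, where the game starts. A *round* is a descent from the output to an input.

If a valuation makes the circuit true, Eve can force a round to end on a true input. If it makes the circuit false, Adam can force the round to end on a false input.

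#### 4.3.3 With a fixed number of players

**Theorem 1.** *Under perfect information, SSE existence is NP-complete for two players, and PSPACE-complete for every fixed number $n\ge3$ of players.*

*Proof.*

- *PSPACE-easiness.* For fixed $n$, the deviator game and its objective have polynomial size. Apply (G2).

- *PSPACE-hardness.* Take a quantified Boolean formula whose variables $y_1,\dots,y_N$ are quantified in that order. View its matrix as a monotone circuit over the literals. On the circuit arena, define $P_1,P_2,P_3$ by giving color $2N+1$ to the gates, and the following triples of colors to the literals.

  | | $y_\ell$ | $\neg y_\ell$ |
  |---|---|---|
  | $y_\ell$ existential | $(2\ell,\,2\ell,\,2\ell)$ | $(2\ell+1,\,2\ell-1,\,2\ell)$ |
  | $y_\ell$ universal | $(2\ell,\,2\ell,\,2\ell+1)$ | $(2\ell,\,2\ell+1,\,2\ell)$ |

  The *leading variable* of a play is the variable $y_\ell$ of least index that has a literal visited infinitely often. Later variables and gates have colors at least $2\ell+1$, so the literals of $y_\ell$ decide all three conditions.

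  By the table, if $y_\ell$ is existential, then $P_1\Rightarrow(P_2\wedge P_3)$ holds exactly when only one of its literals recurs. If $y_\ell$ is universal, it holds exactly when both recur.

  Suppose that the formula is true. Eve stores values for the universal variables, and derives values for the existential ones from Skolem functions. In each round she forces a true literal. If its variable is universal, she flips that variable and recomputes the existential values.

  If the leading variable is universal, the visits to its two literals alternate, so both recur. If it is existential, the earlier universal variables are eventually constant. Its own value is then eventually constant, so only one of its literals recurs. Eve wins in both cases.

  Suppose that the formula is false. Symmetrically, Adam stores the existential values, derives universal values that falsify the matrix, forces false literals, and flips each existential variable that is reached. An existential leading variable then has two recurring literals, and a universal one has only one. So Adam wins.

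  We conclude by Lemma 2, with $J=\{2,3\}$ and with $P_i$ always true for $i>3$.

- *Two players.* Hardness follows from [9] and Lemma 2, or from Theorem 2(b) below.

  For easiness, let $\Pi=\{i,j\}$. From a vertex $(w,\{i\})$, Prover loses exactly when $D_\infty=\{i\}$ and $\mathsf{Vic}(\pi)=\{j\}$. Turn the vertices with $D=\Pi$ into winning sinks. Her objective is then a disjunction of at most two parity conditions, so by (G1) her winning from $(w,\{i\})$ has a polynomial certificate.

  Call an edge $uv$, with $u\in V_i$, *safe* if she wins from $(w,\{i\})$ for every other successor $w$ of $u$. Parity conditions are prefix-independent, so she wins the deviator game if and only if some good play uses only safe edges.

  We guess a set of safe edges, with certificates. We then look for a good play on these edges, by trying every triple of least recurring colors for $\Omega_1,\Omega_2,\mathsf{Corr}$ and computing strongly connected components. ∎

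#### 4.3.4 With players and colors as parameters

ETH states that, for some $\varepsilon>0$, 3-SAT with $N$ variables cannot be solved in time $O(2^{\varepsilon N})$. Logarithms are in base $2$.

**Theorem 2.** *Assume perfect information.*

*(a) SSE existence is solvable in time $n^{O(nk)}|\mathcal G|^{O(1)}$ in parity games, and in time $m^{O(n)}n^{O(nk)}|\mathcal G|^{O(1)}$ in $\omega$-regular games.*

*(b) Given $n\ge2$, $k\ge4$ and a 3-CNF formula $\varphi$ with at most $\frac1{20}nk\log n$ variables, one can build, in time polynomial in $|\varphi|+n+k$, a parity instance with $n$ players and $k$ colors that has a solution if and only if $\varphi$ is satisfiable.*

Thus ETH excludes the running time $n^{o(nk)}|\mathcal G|^{O(1)}$. It does so along every sequence of parameters $n_N\ge2$, $k_N\ge4$ that is computable in time polynomial in $N$ and satisfies $n_Nk_N\log n_N=\Theta(N)$. This covers fixed $n$, fixed $k$, and the regimes in between.

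*Proof.*

- *Upper bound.* Let $r=n+1$, and let $\kappa_r$ be the coloring of $\mathsf{Corr}$. An *event* is a pair $(i,c)$ with $1\le i\le r$ and $0\le c<k$. A vertex $v$ *triggers* it if $\kappa_i(v)\le c$.

  We add to the deviator game a list of all $rk$ events. Whenever a vertex of $\mathcal G$ is visited, the events it triggers move to the front, keeping their relative order.

  Initially, $(i,c+1)$ precedes $(i,c)$ for all $i$ and $c$. This remains true, because a vertex that triggers $(i,c)$ also triggers $(i,c+1)$. A reachable list is therefore determined by its sequence of first components, and there are at most $r^{rk}$ such lists.

  At each visit, let $h$ be the last position of a triggered event before the update, and let $F$ be the set of the first $h$ events of that list. Let $F_\infty$ be the set of events triggered infinitely often. Eventually, $F_\infty$ fills the first $|F_\infty|$ positions and no other event is triggered. From then on $h\le|F_\infty|$. Equality holds infinitely often, because the event at position $|F_\infty|$ stays there until it is triggered. At those times, $F=F_\infty$.

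  The set $F_\infty$ determines all the least recurring colors, so $(F_\infty,D_\infty)$ determines the winner. Give the visit color $2(rk-h)$ if $(F,D)$ is a winning pair for Prover, and color $2(rk-h)+1$ otherwise. Give color $2rk$ to Challenger's vertices.

  We obtain an equivalent parity game of size $2^nr^{rk}|\mathcal G|^{O(1)}$ with $O(nk)$ colors. Fact (G3) and the product of Section 4.1 give (a).

- *Lower bound: encoding valuations by orders.* Let $q=\lfloor(k-2)/2\rfloor\ge k/5$. Given linear orders $<_1,\dots,<_q$ on $\{1,\dots,n\}$, put
$$e_{\ell,b}=|\{a\in\{1,\dots,b-1\}\mid a<_\ell b\}|.$$
  Inserting $1,2,\dots,n$ one at a time shows that these numbers independently take all the values in $\{0,\dots,b-1\}$. The $\lfloor\log b\rfloor$ low bits of each $e_{\ell,b}$ can thus be chosen freely. The number of these bits is
$$q\sum_{b=2}^n\lfloor\log b\rfloor\ \ge\ \frac q2\log n!\ \ge\ \frac{nk\log n}{20}.$$

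  Assign one bit to each variable of $\varphi$. Then $\varphi$ becomes a circuit of polynomial size over the *atoms* $[a<_\ell b]$, where $a\ne b$. Push the negations to the inputs, and replace $\neg[a<_\ell b]$ by $[b<_\ell a]$. The resulting monotone circuit is true for some tuple of orders if and only if $\varphi$ is satisfiable.

- *Lower bound: the game.* Define parity conditions $Q_1,\dots,Q_n$ on the circuit arena. The atom $[a<_\ell b]$ has color $2\ell$ in $Q_a$ and color $2\ell-1$ in $Q_b$. All other colors are $2q+1\le k-1$. Eve's objective is $\bigvee_iQ_i$.

  If some orders satisfy the circuit, Eve always forces a true atom. Let $\ell$ be the least level of a recurring atom. Let $a$ be the $<_\ell$-least element occurring in a recurring atom of that level. In such atoms, $a$ occurs only on the left. The least recurring color of $Q_a$ is therefore $2\ell$, and Eve wins.

  Conversely, if Eve wins, she does so positionally by (G1). Let $A$ be the set of atoms reachable under her strategy. By induction on the reachable gates, every valuation that makes all of $A$ true satisfies the circuit.

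  Suppose that atoms of $A$ of some level $\ell$ form a directed cycle. Adam can visit exactly these atoms infinitely often. Every $Q_i$ then has least recurring color $2\ell-1$ or $2q+1$, a contradiction. So each level of $A$ is acyclic and extends to a linear order, and $\varphi$ is satisfiable.

  Finally, let $P_n=Q_n$. For $i<n$, let $P_i$ be the complement of $Q_i$, obtained by subtracting $1$ from its colors. Then $\bigvee_iQ_i$ is objective (1) with $J=\{n\}$, and Lemma 2 applies. ∎

*Remark.* Corollary 4.5 in the arXiv version of [15], whose verification is left to the reader there, claims that ETH excludes the factor $2^{o(k\log k)}$ for two parity conditions. Unless ETH fails, this conflicts with the construction proving (a). The coloring proposed there has a coordinate that is always even. We do not use that corollary.

### 4.4 Existence under imperfect information

#### 4.4.1 A tool: team games

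**Definition 5 (Team game).** A *team game* with agents $1,\dots,j$ consists of a finite alphabet $X$, *views* $f_1,\dots,f_j$ defined on $X$, finite output sets $Y_1,\dots,Y_j$, and a *monitor*. The monitor is a deterministic finite automaton with rejecting states.

In round $t$, Nature picks $x_t\in X$. Each agent $\ell$ outputs some $y^\ell_t\in Y_\ell$, as a function of $f_\ell(x_0)\cdots f_\ell(x_t)$. The monitor then reads $(x_t,y^1_t,\dots,y^j_t)$.

The team *wins* if it has strategies under which the monitor never rejects, whatever Nature does. The game is *hierarchical* if each $f_\ell$ is a function of $f_{\ell+1}$.

The next lemma goes back to [3, 4]. Since conventions vary, Appendix A proves it in this exact form.

**Lemma 3.** *Whether the team wins is undecidable for two agents. For each fixed $d\ge1$, it is $d$-EXPTIME-hard in hierarchical games with $d$ agents.*

To simulate a team game by an SSE problem, we face two obstacles. There may be no spare player to act as Nature, and the team need not be a clique of $\Gamma$. We overcome the first with a deterministic version of jointly controlled lotteries [19]. We overcome the second by copying outputs along paths.

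**Lemma 4.** *Fix an architecture, players $\rho_1,\dots,\rho_j$, and a set $K$ that is a singleton or an edge of $\Gamma$. Suppose that, for each $\ell$, there is a path in $\Gamma$ from $\rho_\ell$ to some $q_\ell\in K$, possibly of length zero, all of whose vertices $i$ satisfy $\rho_\ell\preceq i$.*

*Consider the team games with $j$ agents in which $f_\ell$ is a function of $f_{\ell'}$ whenever $\rho_\ell\preceq\rho_{\ell'}$. Deciding these games reduces in polynomial time to SSE existence for this architecture, with safety objectives.*

*Proof.*

- *Construction.* To *draw* an element of a finite set, we identify the set with a cyclic group. Players $1,\dots,n$ choose a summand in turn, and the sum is the element drawn.

  The game first draws a *test* from the list below, and then proceeds in rounds. In round $t$, it draws a letter $x_t\in X$, and then each player in turn announces a tuple in $Y_1\times\dots\times Y_j$. Each test has a set of *targets*.

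  - For each $\ell$ and each edge $\{p,p'\}$ of the $\ell$-th path, there is a *copy test* with targets $\{p,p'\}$. It fails if, in some round, $p$ and $p'$ announce different $\ell$-th components.
  - The *main test* has targets $K$. It runs the monitor, taking as $y^\ell_t$ the $\ell$-th component announced by $q_\ell$. It fails if the monitor rejects.

  If the drawn test fails, exactly its targets lose. Otherwise everybody wins. The rounds continue after a failure.

  A vertex stores the position in the schedule, the test, the partial sum, the last letter $x$ completely drawn, the current announcements, the monitor state, and a failure flag. Player $i$ observes only the position in the schedule and the values $f_\ell(x)$ such that $\rho_\ell\preceq i$.

  This instance has the required architecture. It has polynomial size, since $n$ and $j$ are fixed.

- *Solutions are the profiles that pass all tests.* Fix a profile. Every observation is determined by the time and the letters already drawn. A sequence $\xi\in X^\omega$ therefore determines all the summands and announcements that the profile prescribes. We claim that the profile is a solution if and only if, for every $\xi$, the prescribed announcements pass every test.

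  If they do, nobody loses in the outcome. Moreover, a test reads only the letters and the announcements of its targets, so it fails only if a target deviates. Lemma 1 applies.

  Conversely, suppose that they fail some test on some $\xi$. Some player is not a target of that test, because $\Gamma$ has no edge when $n=2$. Let all other players act as prescribed. Their summands are determined by $\xi$, so we can choose this player's summands in such a way that the test and $\xi$ are drawn. The resulting play has victims, and none of them deviates. This proves the claim.

- *Equivalence with the team game.* Suppose that the team wins. Let each player $i$ with $\rho_\ell\preceq i$ announce the output of agent $\ell$ as $\ell$-th component. All tests are passed.

  Conversely, take a solution, and let agent $\ell$ output the $\ell$-th component prescribed to $\rho_\ell$. This is a legal strategy, because every view observed by $\rho_\ell$ is a function of $f_\ell$. By the copy tests, $q_\ell$ announces the same component. By the main test, the monitor never rejects. ∎

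#### 4.4.2 A tool: tree automata

An *$O$-tree* is a labeling of $O^+$ by a finite alphabet. We use the following standard facts on parity tree automata.

- **(T1)** An alternating automaton with $q$ states has an equivalent nondeterministic automaton with $2^{q^{O(1)}}$ states and $q^{O(1)}$ colors, computable in exponential time [20].
- **(T2)** Alternating automata are closed under intersection, and nondeterministic ones under projection of labels, at polynomial cost.
- **(T3)** Let $f:O'\to O$, and let $\mathcal A$ read $O'$-trees. Replace every direction $o$ by $f(o)$ in its transitions. The resulting alternating automaton accepts an $O$-tree $T$ if and only if $\mathcal A$ accepts $T\circ f$. This is *narrowing* [5].

#### 4.4.3 In all architectures

**Theorem 3.** *Fix an architecture, and consider SSE existence on the instances that have it.*

- *If the architecture is not layered, the problem is undecidable.*
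- *If it is layered of depth $d$, the problem is $d$-EXPTIME-complete.*

*Both lower bounds hold for safety objectives.*

*Proof.*

- *Undecidability.* Let $S$ be connected, with $\min S=\emptyset$. Choose $a\in S$ such that no member of $S$ is strictly below $a$. Since $a\notin\min S$, some $b\in S$ satisfies $a\not\preceq b$. Take a shortest path in $S$ from $a$ to such a player $b$, and let $q$ be the predecessor of $b$ on it.

  Every vertex $i$ before $b$ satisfies $a\preceq i$. By the choice of $a$, we also have $b\not\preceq a$.

  Apply Lemma 4 with $\rho_1=a$, $q_1=q$, $\rho_2=q_2=b$ and $K=\{q,b\}$. As $a$ and $b$ are incomparable, it covers all team games with two agents. Lemma 3 concludes.

- *Hardness.* Take a branch $S_1\supset\dots\supset S_d$ of the decomposition, and choose $\rho_\ell\in\min S_\ell$. Then $\rho_\ell\preceq\rho_{\ell+1}$. The converse fails, since otherwise $\rho_{\ell+1}$ would belong to $\min S_\ell$.

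  The connected set $S_\ell$ contains a path from $\rho_\ell$ to $\rho_d$, and every vertex $i$ of that path satisfies $\rho_\ell\preceq i$. So Lemma 4, with $K=\{\rho_d\}$, covers all hierarchical games with $d$ agents. Lemma 3 concludes.

- *Easiness: splitting the conditions.* Let $S$ be a node of the decomposition. The players of $\min S$ have the same observation map up to renaming; call it $\mathsf{obs}_S:V\to O_S$. Let $U(S)$ be the union of the sets $\min S'$, where $S'$ ranges over $S$ and its ancestors. For every $i\in U(S)$, the map $\mathsf{obs}_i$ is a function of $\mathsf{obs}_S$.

  Every clique is contained in some $U(S)$. Indeed, it lies in a root $R$. What remains of it after removing $\min R$ is empty or lies in a single child of $R$, and we iterate.

  The outcome is the only object shared by different roots. To represent it, define a *marking* for a root $R$ to be a map $M:O_R^+\to(V\times\mathsf{Act})\cup\{\#\}$. A history $v_0a_0\cdots v_ta_t$ is *marked* if $M(\mathsf{obs}_R(v_0\cdots v_u))=(v_u,a_u)$ for all $u\le t$.

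  For a play $\pi=v_0a_0v_1a_1\cdots$, let $M_{R,\pi}$ label each node $\mathsf{obs}_R(v_0\cdots v_t)$ by $(v_t,a_t)$, and all other nodes by $\#$. Its marked histories are exactly the prefixes of $\pi$.

  For a node $S$ in the tree of $R$, let $C_S$ be the following condition on $M$ and the strategies of $U(S)$:

  1. no player of $\min S$ deviates along a marked history;
  2. in every play $\pi'$ with $\emptyset\ne\mathsf{Vic}(\pi')\subseteq U(S)$, some victim deviates.

  We claim that a profile is a solution with outcome $\pi$ if and only if $\pi$ is good and all the conditions $C_S$ hold for the markings $M_{R,\pi}$.

  Necessity follows from Lemma 1. For sufficiency, item 1 makes $\pi$ the outcome. Item 2 handles every play whose victims form a nonempty clique. A play whose set of victims is $\Pi$ differs from the good play $\pi$, so someone deviates in it, and that player is a victim. Lemma 1 gives the claim.

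- *Easiness: eliminating the strategies.* The marking and the strategies of $U(S)$ can be written on a single $O_S$-tree, by composing them with the maps that translate observations. A violation of $C_S$ is witnessed by one play, read together with the labels of its branch.

  A nondeterministic Büchi word automaton recognizes these witnesses. For item 2, it guesses the least recurring color of each player, and checks that no victim deviates. Its size is polynomial, since $n$ is fixed. Dualizing it gives a universal tree automaton $\mathcal B_S$ of polynomial size that checks $C_S$.

  We now build, from the leaves up, a nondeterministic automaton $\mathcal N_S$ on $O_S$-trees with the following property. Given a tree that encodes a marking and strategies for $U(S)\setminus\min S$, it accepts if and only if there are strategies for the players of $S$ that satisfy $C_S$ and the conditions of all descendants of $S$.

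  For each child $S'$ of $S$, narrow $\mathcal N_{S'}$ from $O_{S'}$ to $O_S$ by (T3). Intersect the results with $\mathcal B_S$, apply (T1), and project away the actions of the players of $\min S$.

  The intersection is correct because distinct children are disjoint, and the conditions in the subtree of $S'$ mention only players of $S'\cup U(S)$. The projection is correct because every labeling of $O_S^+$ by actions is a legal strategy for a player of $\min S$.

  Each level costs one exponential. So, for a root $R$, the automaton $\mathcal N_R$ has at most $d$-fold exponential size. Its number of colors is at most $(d-1)$-fold exponential, which means polynomial when $d=1$.

- *Easiness: finding the outcome.* By the claim, a solution exists if and only if there is a good play $\pi$ such that every $\mathcal N_R$ accepts $M_{R,\pi}$.

  Compute the states of $\mathcal N_R$ from which the tree labeled $\#$ everywhere is accepted. This amounts to solving a parity game, and takes $d$-fold exponential time by (G3).

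  A nondeterministic word automaton can now read $\pi$ and simulate $\mathcal N_R$ along the branch observed in $\pi$. It uses only transitions that send such states in all the other directions. It accepts $\pi$ exactly when $\mathcal N_R$ accepts $M_{R,\pi}$, and its size is polynomial in $|\mathcal N_R|+|\mathcal G|$.

  Finally, we intersect these at most $n$ word automata with an automaton for the good plays, and test emptiness. For fixed $n$, this is polynomial in their sizes. The total time is $d$-fold exponential. ∎

**Corollary.** *For a fixed number $n$ of players, SSE existence is:*

- *EXPTIME-complete for $n=2$, and undecidable for $n\ge3$, when observations are arbitrary;*
- *EXPTIME-complete when observations are arbitrary and every play has at most one victim;*
- *EXPTIME-complete when all players share the same observation map;*
- *$n$-EXPTIME-complete for $n\ge3$, when the observations are linearly ordered.*

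*Proof.* An architecture with no edge is layered of depth $1$. For it, the reduction of Lemma 4 produces at most one victim. An architecture whose players are all equivalent also has depth $1$. For $n\ge3$ and $\Gamma$ complete, the equality preorder is not layered, and a linear order has depth $n$. ∎

## 5 Conclusion

The step from two agents to three is decisive for the design of rationally fair protocols. It takes the problem from NP to PSPACE under perfect information, and from EXPTIME to undecidability under imperfect information. In the latter case, decidability does not require a global hierarchy of information. It requires exactly a least informed agent in each connected group of potential victims.

Our results concern pure strategies and synchronous observations. We have not treated randomized strategies or agents without a common clock.

## Appendix A. Proof of Lemma 3

### A.1 Two agents

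Consider a finite set of tiles, with horizontal and vertical compatibility relations. Whether it tiles the plane is undecidable [21]. By compactness, this is equivalent to tiling $\mathbb N^2$.

Let $X=\{0,1\}^2$. Agent 1 sees the first bit and outputs tiles $y_t$. Agent 2 sees the second bit and outputs tiles $z_t$. Let $s$ and $s'$ be the first rounds in which the respective bits equal $1$. When both exist, the monitor checks the following for all $t\ge s$:

- if $s'=s$, then $y_t=z_t$, and $(y_t,y_{t+1})$ is horizontally compatible;
- if $s'=s+1$, then $(y_t,z_{t+1})$ is vertically compatible.

Given a tiling $T$, indexed by row and column, the team wins with $y_t=T(s,t-s)$ for $t\ge s$ and $z_t=T(s',t-s')$ for $t\ge s'$.

Conversely, take winning strategies. Let $T_\ell(s,c)$ be the output of agent $\ell$ in round $s+c$ when it sees $0^s10^\omega$. The first check gives $T_1=T_2$ and horizontal compatibility. The second gives vertical compatibility.

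### A.2 Hierarchical teams

Write $\exp_0(p)=p$ and $\exp_{h+1}(p)=2^{\exp_h(p)}$. By [22], every language in $d$-EXPTIME is decided by an alternating machine that always halts, has binary branching, and uses space $\exp_{d-1}(p)$, where $p$ is polynomial in the length of the input $w$.

**Cellular monitors.** We temporarily allow *cellular monitors*. At width $s$, such a monitor is a row of $s$ cells between two border symbols. The cells hold symbols of an alphabet $\Sigma$, and are initially blank. In each round, a local rule updates every cell from its own symbol, those of its two neighbors, and the tuple being read. The monitor rejects when a rejecting symbol appears.

The description of such a monitor does not depend on $s$. It can simulate a Turing machine on $s$ cells, at one step per round.

We start with one agent, who sees Nature's bit and outputs a bit. The monitor writes $w$ and simulates the alternating machine. It resolves universal choices by Nature's bit and existential choices by the agent's, and rejects when the machine does. This game has a polynomial description. At every width $s\ge\exp_{d-1}(p)$, the team wins if and only if $w$ is accepted.

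**Adding an agent.** Given a hierarchical game $\mathcal T$ with a cellular monitor, and $B\ge2$, we define a game $\mathcal T[B]$.

Nature now picks pairs $(x,b)\in X\times\{0,1\}$. The old agents see $f_\ell(x)$. A new agent sees $x$ and outputs symbols of $\Sigma$. Nobody sees $b$, and the game is again hierarchical.

The rounds are cut into blocks of length $B$. The old letter and the old outputs in the first round of block $t$ form the $t$-th tuple of $\mathcal T$. In the other rounds, they are ignored. During block $t$, the new agent must write the width-$B$ configuration of the old monitor before it reads that tuple.

The new monitor rejects if block $0$ is not blank, or if a rejecting symbol is written. It also performs one check, triggered by the first round with $b=1$. It records the symbol written at that position, the two neighboring symbols or borders, and the tuple of the block. Exactly $B$ rounds later, it rejects unless the symbol written obeys the local rule.

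If the team wins $\mathcal T$ at width $B$, it wins $\mathcal T[B]$. Indeed, the new agent can compute the outputs of all the others, and so write the true configurations.

Conversely, take winning strategies in $\mathcal T[B]$. The outputs do not depend on the bits $b$, so any error would be caught by some choice of those bits. All the written configurations are thus correct and nonrejecting. Feeding each old letter $B$ times to the old agents gives winning strategies in $\mathcal T$ at width $B$.

**Implementing the new monitor.** It needs a finite control of size polynomial in the description of $\mathcal T$, and two timers of period $B$. One timer marks the blocks, and the other serves for the check. We use two implementations.

1. With counters modulo $B$, the monitor is a finite automaton of size polynomial in $B$ and the description of $\mathcal T$.
2. Fix a Turing machine that enumerates all binary strings on its $s$ cells and then returns to its initial configuration, with its head on the first cell. Let $B(s)\ge2^s$ be its period. Run two copies on separate tracks, started by a control held in the first cell. This is a cellular monitor with a polynomial description, and at each width $s$ it implements $\mathcal T[B(s)]$.

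**Conclusion.** We add an agent $d-1$ times using the second implementation. After $h$ steps, the game is correct at every width $s\ge\exp_{d-1-h}(p)$. We then add one more agent using the first implementation, with $B=\max(p,2)$.

Since $d$ is fixed, the result is a hierarchical team game of polynomial size, won if and only if $w$ is accepted. It has $d+1$ agents. The original agent and the first one added have the same view, so they can be merged, which leaves $d$ agents. ∎
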